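\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{condition}{Condition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Lnorm}[2]{\Vert #1\Vert_{L^{#2}}}
\newcommand{\SchemeP}{Scheme P$(\beta,\eps)$}
\DeclareMathOperator{\tr}{tr}

\title{A Pathwise Proof of Asymptotic Optimality for Two-Part Fixed-Rate Coding in Networked Control with Unbounded Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear system driven by unbounded noise can be controlled over a fixed-rate channel at a quadratic cost which tends to the fully observed optimum as the rate grows. Keeler, Linder and Y\"uksel proved this, with an explicit speed of convergence, for a two-part coding scheme. Their proof uses positive Harris recurrence and random-time drift criteria. In this paper, we prove their theorem for the same scheme, with the same exponent and for all of their parameter choices, from two scalar linear recursions which hold on every sample path. No stopping times or Markov chain theory are needed. The resulting bound holds at each time stage, and the noise need not have a density. The same proof shows that a non-uniform second part removes the loss in the exponent.
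\end{abstract}

\section{Introduction}\label{sec:intro}
In \emph{networked control}, the controller learns the state of the plant through a channel of limited capacity. One first asks how much capacity is needed for stability, and then how quickly the cost approaches its unconstrained optimum as capacity is added. This paper concerns the second question, for fixed-rate codes and noise which may have only a few finite moments.

\subsection{Problem Statement}
Consider the system
\begin{equation}\label{eq:system}
    x_{t+1} = Ax_t + Bu_t + w_t
\end{equation}
on $\Rn$, where $A$ and $B$ are real $n\times n$ matrices and $B$ is invertible. The noise $\{w_t\}_{t=0}^\infty$ is i.i.d.\ with mean zero and covariance $\Sigma$, and is independent of $x_0$.

At time $t$, an encoder which has seen $x_0,\ldots,x_t$ and its own earlier messages sends one of at most $2^C$ symbols over a noiseless channel. The controller chooses $u_t$ as a function of the symbols received up to and including time $t$. For a positive definite matrix $Q$, the \emph{optimality gap} of such a joint coding and control scheme is
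\begin{equation}\label{eq:gap}
    G \coloneqq \limsup_{T\to\infty}\frac{1}{T}E\left[\sum_{t=0}^{T-1}x_t^\top Qx_t\right] - \tr(Q\Sigma).
\end{equation}
Here $\tr(Q\Sigma)$ is the optimal cost under full observation, attained by $u_t=-B^{-1}Ax_t$. The problem is to make $G$ small as $C\to\infty$.

\subsection{Literature Review}
The least capacity which permits stabilization is given by the data-rate theorems; see, e.g., \cite{WongBrockett,TatikondaMitter,NairEvans}. With unbounded noise, the usual remedy for overflow is a quantizer which ``zooms'' in and out \cite{BrockettLiberzon}. Fixed-rate zooming schemes were analyzed through random-time drift conditions in \cite{Yuksel,YukselMeyn}. In \cite{KPRS}, a fast zoom-out and an analysis over rounds of random length give moment stability under heavy-tailed noise with the minimum number of bins. Deterministic input-to-state bounds for zooming schemes appear in \cite{LiberzonNesic,ZamaniYang}.

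Beyond stability, variable-rate codes were shown in \cite{KostinaHassibi} to be nearly optimal at high rates. The fixed-rate result considered here is due to Keeler, Linder and Y\"uksel \cite[Theorem IV.2]{KLY}; see also \cite{KeelerThesis}. They reduce the problem to a moment bound, uniform in the rate, on the error left by the adaptive part of their code. To obtain that bound, they establish irreducibility and small sets, estimate the tails of return times, prove positive Harris recurrence, and verify further drift conditions for the invariant moments. An ergodic theorem then connects these moments to \eqref{eq:gap}.

The closest precedent for our method is the work of Nair and Evans \cite{NairEvans}. They analyze a different coder, built on an adaptively scaled non-uniform quantizer, by a recursion for the functional $E[R^2+|X|^{2+\eps}R^{-\eps}]$, where $X$ is the coding error and $R$ is the scale. We borrow from them the idea of dividing by a power of the scale.

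\subsection{Contributions}
The scheme, the main theorem and the reduction to a moment bound all belong to \cite{KLY}. Our contribution is a direct proof of the moment bound. If $R_t$ denotes the range of the adaptive quantizer, we show that for suitable $\lambda,\theta\in(0,1)$ the quantity
\begin{equation*}
    Z_t = \frac{(\Vert x_t\Vert_\infty-\lambda R_t)^+}{R_t^{\theta}}
\end{equation*}
contracts at every step, up to an additive noise term, whether or not the quantizer overflows. Subtracting $\lambda R_t$ is what makes the recursion close in $Z_t$ alone. This observation and Minkowski's inequality replace all of the Markov chain analysis described above. No result from the literature cited above is used in the proofs.

As a by-product, we show that changing only the second part of the code gives $G=\mathcal{O}(2^{-2C/n})$, which is in general the best possible order.

\subsection{Organization}
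Section \ref{sec:prelims} fixes notation and records an elementary inequality. Section \ref{sec:main} states the main theorem, describes the scheme, and deduces the theorem from two lemmas. The argument is the same in every dimension, so the scalar case is not treated separately. Section \ref{sec:nonuniform} treats the non-uniform second part. The remaining proofs are given in full in the Appendix.

\section{Preliminaries}\label{sec:prelims}

\subsection{Definitions and Conventions}
For $x\in\Rn$ we write $|x|\coloneqq\Vert x\Vert_\infty=\max_i|x^i|$. With $\Vert A\Vert_\infty\coloneqq\max_i\sum_j|A_{ij}|$, we set
\begin{equation*}
    a\coloneqq\max\{1,\Vert A\Vert_\infty\},
\end{equation*}
so that $|Ax|\leq a|x|$. We write $v^+\coloneqq\max\{v,0\}$ for real $v$, and $\Lnorm{X}{p}\coloneqq E[|X|^p]^{1/p}$ for a random variable $X$. The notation $\mathcal{O}(\cdot)$ refers to the limit $C\to\infty$.

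\subsection{Moment Stability of Linear Recursions}
The following standard fact is our only stability tool. It requires no independence.

\begin{prop}\label{prop:recursion}
Let $p\geq1$ and $0\leq\kappa<1$. If nonnegative random variables satisfy $X_{t+1}\leq\kappa X_t+W_t$ for all $t\geq0$, then
\begin{equation*}
    \sup_{t\geq0}\Lnorm{X_t}{p}\leq\Lnorm{X_0}{p}+\frac{1}{1-\kappa}\sup_{t\geq0}\Lnorm{W_t}{p}.
\end{equation*}
\end{prop}
\begin{proof}
Apply Minkowski's inequality to $X_t\leq X_0+\sum_{j=0}^{t-1}\kappa^{j}W_{t-1-j}$.
\end{proof}

\section{Linear Systems of Any Dimension}\label{sec:main}
We keep the terminology of \cite{KLY}.

\begin{definition}
A joint coding and control scheme, specified for all sufficiently large $C$, achieves the rate function $r$ if $G=\mathcal{O}\big(r(C)\,2^{-2C/n}\big)$.
\end{definition}

\begin{condition}\label{cond:beta}
For some $\beta>2$, both $E[|w_0|^\beta]$ and $E[|x_0|^\beta]$ are finite.
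\end{condition}

In \cite{KLY}, the requirement on $x_0$ is a standing assumption. That paper also assumes that $w_0$ has an everywhere positive density, which we do not need.

\begin{theorem}[{\cite[Theorem IV.2]{KLY}}]\label{thm:main}
Let Condition \ref{cond:beta} hold and let $\eps\in(0,\beta-2)$. Then \SchemeP, described below, achieves the rate function $r(C)=2^{\frac{4}{\beta-\eps}\cdot\frac{C}{n}}$.
\end{theorem}

From now on we fix $\beta$ and $\eps$, and write $m\coloneqq\beta-\eps>2$.

\subsection{Vector Quantization}
For an even integer $M\geq2$ and $\Delta>0$, divide $[-\frac{M}{2}\Delta,\frac{M}{2}\Delta]$ into $M$ bins of length $\Delta$. Each bin contains its left endpoint, and the last also contains its right endpoint. Two quantizers on $\Rn$ are built from these bins.
\begin{itemize}
    \item $Q_M^\Delta(x)$ replaces every coordinate of $x$ by the midpoint of its bin if $|x|\leq\frac{M}{2}\Delta$, and is the zero vector otherwise. It takes $M^n+1$ values.
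    \item $U_M^\Delta(x)$ replaces each coordinate which lies in a bin by the midpoint of that bin, and each other coordinate by zero. It takes $(M+1)^n$ values.
\end{itemize}
Since $M$ is even, no midpoint is zero. Thus $Q_M^\Delta(x)=0$ exactly when $|x|>\frac{M}{2}\Delta$.

\subsection{\SchemeP}
Fix an even integer $K$ and real numbers $\alpha,\rho,L,\Delta_0$, none depending on $C$, such that
\begin{equation}\label{eq:parameters}
    K>a,\qquad \frac{a}{K}<\alpha<1,\qquad \rho>a^{\beta/\eps},\qquad \Delta_0\geq L>0.
\end{equation}
For $C$ large enough, let $N\geq2$ be the largest even integer with $(K^n+1)(N+1)^n\leq2^C$. By maximality $2^C<(K^n+1)(N+3)^n\leq(K^n+1)(3N)^n$, so
\begin{equation}\label{eq:NtoC}
    N^{-1}=\mathcal{O}(2^{-C/n}).
\end{equation}
The fixed quantizer is $U_N\coloneqq U_N^{\Delta_{(N)}}$, with bin size $\Delta_{(N)}\coloneqq2N^{-1+2/m}$.

At time $t$ the encoder forms the adaptive error $e_t\coloneqq x_t-Q_K^{\Delta_t}(x_t)$ and sends the pair $\big(Q_K^{\Delta_t}(x_t),U_N(e_t)\big)$, which takes at most $2^C$ values. The controller applies
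\begin{equation*}
    u_t=-B^{-1}A\big(Q_K^{\Delta_t}(x_t)+U_N(e_t)\big),
\end{equation*}
so the closed loop is
\begin{equation}\label{eq:closedloop}
    x_{t+1}=A\big(e_t-U_N(e_t)\big)+w_t.
\end{equation}
The first part of the message tells the controller whether $|x_t|>\frac{K}{2}\Delta_t$. Hence both sides can update the bin size by
\begin{equation}\label{eq:update}
    \Delta_{t+1}=
    \begin{cases}
        \rho\Delta_t, & \text{if } |x_t|>\frac{K}{2}\Delta_t,\\
        \alpha\Delta_t, & \text{if } |x_t|\leq\frac{K}{2}\Delta_t \text{ and } \Delta_t\geq L,\\
        \Delta_t, & \text{if } |x_t|\leq\frac{K}{2}\Delta_t \text{ and } \Delta_t<L.
    \end{cases}
\end{equation}

\begin{remark}
Every choice of parameters allowed in \cite{KLY} satisfies \eqref{eq:parameters}. Three further restrictions are imposed there: $\rho\geq K\alpha$, rationality of $\log_\alpha\rho$, and a lower bound on $L$. None is needed here. Also, \cite{KLY} first reduces $A$ to a real Jordan block with $\Vert A\Vert_\infty\geq1$. Our $A$ is arbitrary, so that case is included and the reduction is unnecessary.
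\end{remark}

\subsection{Proof Program for Stability and Convergence}
We need one lemma for each part of the code. The first is a pointwise form of the distortion estimate \cite[Lemma IV.5]{KLY}.

\begin{lemma}\label{lem:fixed}
For every even $N\geq2$ and every $y\in\Rn$,
\begin{align}
    |y-U_N(y)| &\leq |y|+1,\label{eq:harmless}\\
    |y-U_N(y)|^2 &\leq N^{-2+4/m}\,(1+|y|^m).\label{eq:distortion}
\end{align}
\end{lemma}

The second is the moment bound. It plays the role of \cite[Lemma IV.9]{KLY}, but concerns the process itself rather than an invariant measure.

\begin{lemma}\label{lem:moment}
Under Condition \ref{cond:beta} and \eqref{eq:parameters}, there is a finite constant $H$, not depending on $N$, such that
\begin{equation*}
    E[|e_t|^m]\leq H\quad\text{for all } t\geq0.
\end{equation*}
The same $H$ works if $U_N$ is replaced by any Borel map satisfying \eqref{eq:harmless}.
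\end{lemma}

The proof of Lemma \ref{lem:moment} has three steps. The quantity $Z_t$ from the Introduction contracts, so it is bounded in $L^\beta$. This bounds the state in $L^m$ on the event of overflow. The range of the quantizer obeys a second contracting recursion, driven by the overflows, so it too is bounded in $L^m$. Both lemmas are proved in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s_t\coloneqq e_t-U_N(e_t)$. By \eqref{eq:distortion} and Lemma \ref{lem:moment},
\begin{equation*}
    E[|s_t|^2]\leq(1+H)N^{-2+4/m}\quad\text{for all } t\geq0.
\end{equation*}
The vector $s_t$ is a function of $x_0,w_0,\ldots,w_{t-1}$, so it is independent of the zero-mean vector $w_t$. Since $x_{t+1}=As_t+w_t$, for every $t\geq0$ we obtain
\begin{equation}\label{eq:perstage}
    E[x_{t+1}^\top Qx_{t+1}]-\tr(Q\Sigma)=E[s_t^\top A^\top QAs_t]\leq c\,(1+H)N^{-2+4/m},
\end{equation}
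where $c$ is the sum of the absolute values of the entries of $A^\top QA$. Now average over time. The single term $E[x_0^\top Qx_0]$ is finite and does not affect the limit. By \eqref{eq:NtoC},
\begin{equation*}
    0\leq G\leq c\,(1+H)N^{-2+4/m}=\mathcal{O}\Big(2^{\frac{4}{\beta-\eps}\cdot\frac{C}{n}}\,2^{-2C/n}\Big).\qedhere
\end{equation*}
\end{proof}

\section{Two-Part Code with Non-Uniform Quantization}\label{sec:nonuniform}
This section is not needed for Theorem \ref{thm:main}. Since Lemma \ref{lem:moment} asks only \eqref{eq:harmless} of the second part, we are free to use a better quantizer there. Let $g(v)\coloneqq(1+v)^{1-m/2}$ for $v\geq0$, and define levels $0=v_0<\cdots<v_{N/2-1}$ by $g(v_j)=1-2j/N$. Let $\widetilde U_N$ round each coordinate toward zero onto the set $\{\pm v_j\}$. This quantizer takes $(N-1)^n$ values, so it fits within the same capacity.

\begin{lemma}\label{lem:compander}
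The quantizer $\widetilde U_N$ satisfies \eqref{eq:harmless}, and for every $y\in\Rn$,
\begin{equation*}
    |y-\widetilde U_N(y)|^2\leq\frac{2^{m+3}}{(m-2)^2}\,N^{-2}\,(1+|y|^m).
\end{equation*}
\end{lemma}

\begin{theorem}\label{thm:nonuniform}
Under Condition \ref{cond:beta}, \SchemeP\ with $\widetilde U_N$ in place of $U_N$ achieves the constant rate function, that is, $G=\mathcal{O}(2^{-2C/n})$.
\end{theorem}
\begin{proof}
Repeat the proof of Theorem \ref{thm:main} with Lemma \ref{lem:compander} in place of Lemma \ref{lem:fixed}.
\end{proof}

\begin{remark}
Lemma \ref{lem:compander} is an explicit version of Pierce's lemma \cite{Pierce}, \cite[Section 6.2]{GrafLuschgy}, by which any moment of order above two permits mean squared error of order $N^{-2}$. The non-uniform quantizer of \cite{NairEvans} obeys an error bound of the same order. The point here is only that such a quantizer can be inserted in the two-part code with no further stability analysis.
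\end{remark}

A standard volume argument, given in the Appendix, shows that this order cannot be improved in general. See \cite{KostinaHassibi} for information-theoretic lower bounds.

\begin{prop}\label{prop:lower}
If $A$ is invertible and $w_0$ has a density, then there is $c_0>0$ such that $G\geq c_0\,2^{-2C/n}$ for every $C$ and every scheme.
\end{prop}

\section{Conclusion and Future Work}
The convergence theorem of \cite{KLY} follows from two pathwise recursions and a pointwise distortion bound. By \eqref{eq:perstage}, the estimate holds at every time $t\geq1$ and not only on average. Positive Harris recurrence of the closed loop and convergence of the time averages are separate results of \cite{KLY} (Theorem IV.6 and Proposition IV.7 there), which we neither use nor reprove.

The proof of Lemma \ref{lem:moment} uses the plant only through the growth bound \eqref{eq:growth} below, and the noise only through $\sup_t\Lnorm{w_t}{\beta}$. It may therefore be useful for non-linear plants and for dependent noise. The case of a controllable pair $(A,B)$ with $B$ not invertible, raised in \cite{KLY}, is not addressed here.

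\section*{Appendix: Proofs}

\begin{proof}[Proof of Lemma \ref{lem:fixed}]
The bins of $U_N$ cover $[-N^{2/m},N^{2/m}]$. A coordinate $y^i$ in this interval is reproduced with error at most $\frac12\Delta_{(N)}=N^{-1+2/m}\leq1$. For any other coordinate the error is $|y^i|$, and
\begin{equation*}
    |y^i|^2=|y^i|^{2-m}\,|y^i|^m\leq N^{-2+4/m}\,|y|^m.
\end{equation*}
Taking the maximum over $i$ gives both claims.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moment}]
Let $R_t\coloneqq\frac{K}{2}\Delta_t$, and set
\begin{equation*}
    \theta\coloneqq\frac{\eps}{\beta},\qquad \lambda\coloneqq\frac{a}{K\alpha},\qquad \kappa\coloneqq\frac{a}{\rho^{\theta}}.
\end{equation*}
By \eqref{eq:parameters} and $\eps<\beta$, all three lie in $(0,1)$, and $\rho>a\geq1$. The bin size starts at or above $L$ and shrinks only when it is at least $L$. Hence $R_t\geq R_*\coloneqq\frac{K}{2}\alpha L$ for all $t$. By the definition of $Q_K^{\Delta_t}$,
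\begin{equation}\label{eq:error}
    |e_t|\leq\frac{R_t}{K}\ \text{ if } |x_t|\leq R_t,\qquad e_t=x_t\ \text{ if } |x_t|>R_t.
\end{equation}
By \eqref{eq:closedloop} and \eqref{eq:harmless},
\begin{equation}\label{eq:growth}
    |x_{t+1}|\leq a|e_t|+\xi_t,\qquad\text{where } \xi_t\coloneqq a+|w_t|.
\end{equation}
This is the only place where the fixed quantizer enters. Below, ``bounded'' means bounded by a constant which depends on neither $t$ nor the fixed quantizer.

\emph{Step 1: The contraction.} Let $Z_t\coloneqq(|x_t|-\lambda R_t)^+/R_t^\theta$. If $|x_t|\leq R_t$, then $a|e_t|\leq aR_t/K=\lambda\alpha R_t\leq\lambda R_{t+1}$, so \eqref{eq:growth} gives
\begin{equation*}
    |x_{t+1}|-\lambda R_{t+1}\leq\xi_t.
\end{equation*}
If $|x_t|>R_t$, then $e_t=x_t$ and $R_{t+1}=\rho R_t\geq aR_t$, so \eqref{eq:growth} gives
\begin{equation*}
    |x_{t+1}|-\lambda R_{t+1}\leq a(|x_t|-\lambda R_t)+\xi_t=\kappa Z_tR_{t+1}^\theta+\xi_t.
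\end{equation*}
In either case, taking positive parts and dividing by $R_{t+1}^\theta\geq R_*^\theta$ yields
\begin{equation*}
    Z_{t+1}\leq\kappa Z_t+R_*^{-\theta}\xi_t.
\end{equation*}
Since $Z_0\leq R_*^{-\theta}|x_0|$, Condition \ref{cond:beta} and Proposition \ref{prop:recursion} show that $\Lnorm{Z_t}{\beta}$ is bounded.

\emph{Step 2: The overflows.} Let $Y_t\coloneqq|x_t|$ if $|x_t|>R_t$, and $Y_t\coloneqq0$ otherwise. In the first case,
\begin{equation*}
    Z_t=\frac{|x_t|-\lambda R_t}{R_t^\theta}\geq\frac{(1-\lambda)|x_t|}{|x_t|^\theta}=(1-\lambda)Y_t^{1-\theta}.
\end{equation*}
Since $(1-\theta)\beta=m$, we have $Y_t^m\leq(1-\lambda)^{-\beta}Z_t^\beta$ in both cases. Thus $\Lnorm{Y_t}{m}$ is bounded.

\emph{Step 3: The range.} In the three cases of \eqref{eq:update}, $R_{t+1}$ is at most $\rho Y_t$, $\alpha R_t$ and $\frac{K}{2}L$, respectively. Therefore
\begin{equation*}
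    R_{t+1}\leq\alpha R_t+\big(\rho Y_t+\tfrac{K}{2}L\big).
\end{equation*}
As $R_0$ is a constant, Proposition \ref{prop:recursion} shows that $\Lnorm{R_t}{m}$ is bounded. Finally, $|e_t|\leq R_t+Y_t$ by \eqref{eq:error}, so $\Lnorm{e_t}{m}$ is bounded.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The last two proofs concern Section \ref{sec:nonuniform} only.

\begin{proof}[Proof of Lemma \ref{lem:compander}]
Rounding toward zero gives $|y-\widetilde U_N(y)|\leq|y|$, which implies \eqref{eq:harmless}. Fix a coordinate, let $v\coloneqq|y^i|$, and let $v_j$ be the largest level not exceeding $v$. The error in this coordinate is $v-v_j$. We have $g(v_j)-g(v)\leq2/N$; for the top level this holds because $g(v_{N/2-1})=2/N$ and $g>0$. Since $-g'$ is decreasing,
\begin{equation*}
    \frac{2}{N}\geq g(v_j)-g(v)\geq-g'(v)(v-v_j)=\frac{m-2}{2}(1+v)^{-m/2}(v-v_j).
\end{equation*}
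Hence $(v-v_j)^2\leq16(m-2)^{-2}N^{-2}(1+v)^m$. The claim follows from $(1+v)^m\leq2^{m-1}(1+|y|^m)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
The vector $Aw_0$ has a density. So there is $\delta>0$ such that it falls in any given Borel set of volume at most $\delta$ with probability at most $\frac12$. Define $h>0$ by $2^C(2h)^n=\delta$.

Let $z_t\coloneqq Ax_t+Bu_t$, so that $z_t=Aw_{t-1}+(Az_{t-1}+Bu_t)$ for $t\geq1$. Condition on $x_0,w_0,\ldots,w_{t-2}$. This fixes $z_{t-1}$ and all messages before time $t$, and leaves the law of $w_{t-1}$ unchanged. The term in parentheses then has at most $2^C$ possible values. So $|z_t|\leq h$ forces $Aw_{t-1}$ into a fixed union of at most $2^C$ cubes of side $2h$, and therefore $P(|z_t|>h)\geq\frac12$.

Since $x_{t+1}=z_t+w_t$, with $w_t$ zero-mean and independent of $z_t$, conditioning on $z_t$ gives
\begin{equation*}
    E[x_{t+1}^\top Qx_{t+1}]-\tr(Q\Sigma)=E[z_t^\top Qz_t]\geq\frac{\mu h^2}{2}=\frac{\mu\,\delta^{2/n}}{8}\,2^{-2C/n}
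\end{equation*}
for all $t\geq1$, where $\mu>0$ is the least eigenvalue of $Q$. Averaging over $t$ finishes the proof.
\end{proof}

\end{document}
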